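# Thomae's formula for every compact Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for every nonzero theta constant with rational characteristic on an arbitrary compact Riemann surface. Like Thomae's hyperelliptic formula, it is a power of a period determinant times an explicit algebraic expression. The surface need not have any automorphism, and the only ambiguity is a root of unity. For half-integer characteristics the formula is exact, and the algebraic factor is a single discriminant. We also evaluate the constant in the Thomae formula for all abelian covers of the sphere, which proves a conjecture of Kopeliovich and Zemel. Finally, we disprove Zemel's transitivity conjecture.

## 1. Introduction

For a hyperelliptic curve $w^2=f_+(z)f_-(z)$ with $\deg f_\pm=g+1$, Thomae [Th] proved
$$\theta(0)^8=\det\Big(\frac1{2\pi i}\oint_{A_j}\frac{z^{k-1}dz}{w}\Big)^4\operatorname{disc}f_+\,\operatorname{disc}f_- ,\tag{1}$$
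where the factorization determines the characteristic. The underlying problem goes back to Riemann: express the theta constants of *any* branched cover of the sphere through its algebraic data. Thomae and Fuchs found differential equations for more general covers, but integrated them completely only in the hyperelliptic case (see [Na]).

The best previous results that I know are the following.

* **Abelian covers.** Formula (1) was extended to cyclic covers in [BR, Na, EG, Ko, FZ, Ze], and to all abelian covers by Kopeliovich and Zemel [KZ]. These formulas concern characteristics invariant under the Galois group, and suitable ones need not exist. The general formula contains an unknown constant. Constants have been evaluated for special families, for example in [EG, MT, Nk].
* **Plane quartics.** Klein [Kl] related their theta constants to the discriminant.
* **Arbitrary curves.** Shepherd-Barron [SB] and Çelik [Ce], extending Weber, compute *ratios* of theta constants. As [SB] points out, this omits the common factor that Thomae's formula supplies. The related Bergman tau function has a transcendental expression in theta functions and prime forms [KK].

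We solve the problem for all covers and all rational characteristics.

### 1.1. Conventions

Let $X$ have genus $g\ge1$, canonical bundle $K$, symplectic basis $A_j,B_j$, normalized differentials $\omega_j$, period matrix $\tau$ and Abel map $u$. Using the Riemann constant, a line bundle $L$ of degree $g-1$ gives a point $\tau\varepsilon+\varepsilon'$ of the Jacobian, with $\varepsilon,\varepsilon'\in\mathbb R^g$. Put
$$\theta_L(\zeta)=\sum_{k\in\mathbb Z^g}\exp\big(\pi i\,(k+\varepsilon)\cdot\tau(k+\varepsilon)+2\pi i\,(k+\varepsilon)\cdot(\zeta+\varepsilon')\big).$$
By Riemann's theorem, $\theta_L$ vanishes at $0$ to order $h^0(L)$.

Call $L$ *rational* if $\varepsilon,\varepsilon'\in\mathbb Q^g$, that is, if $L^2K^{-1}$ is torsion. Then $\theta_L$ is well defined up to a root of unity. **We write $\doteq$ for equality up to a root of unity.** If $L$ is a theta characteristic ($L^2\cong K$), then $\theta_L^8$ is unambiguous. Some theta characteristic has $h^0=0$, because $|4\Theta|$ is base point free.

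Let $z:X\to\mathbb P^1$ have degree $n\geq 2$, polar divisor $H$ and ramification divisor $R$. A function $w\in H^0(X,mH)$ maps $X$ to the total space $S_m$ of $\mathcal O_{\mathbb P^1}(m)$, whose second chart is $(1/z,w/z^m)$. Suppose this map is birational onto a curve $C$ with only nodes. We call $C$ a *nodal model*, and denote its set of nodes by $\mathcal N$. Its equation is
$$F(z,w)=w^n+f_1(z)w^{n-1}+\dots+f_n(z)=0,\qquad \deg f_j\le jm,$$
and its arithmetic genus is $p=g+|\mathcal N|=\frac12(n-1)(mn-2)$.

Let $\delta$ be the coefficient of $z^{mn(n-1)}$ in $\operatorname{disc}_wF$. The model is *good* if $\delta\neq0$ and $F_{ww}\ne0$ on $\mathcal N$.

*Every cover unbranched over $\infty$ has a good model.* Indeed, take $mn\ge2g+3$, so that $|mH|$ separates subschemes of length $4$. A general $w$ has $dw\ne0$ on $R$, and separates the points of each ramified fibre and of the fibre over $\infty$. A triple point or a tangency imposes two conditions on $w$ and moves in a one-parameter family, so neither occurs.

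Let $\Omega$ be the $p\times p$ matrix of the integrals
$$\frac1{2\pi i}\oint\frac{z^aw^b\,dz}{F_w},\qquad a,b\ge0,\quad a+mb\le m(n-1)-2,\tag{2}$$
over $A_1,\dots,A_g$ and over one small loop around each node. The entries belonging to a node are algebraic: they are the values there of $\pm z^aw^b(F_{zw}^2-F_{zz}F_{ww})^{-1/2}$.

### 1.2. The general formula

Fix a good model and a rational $L$ with $h^0(L)=0$. Then $z_*L\cong\mathcal O(-1)^n$, so $L(H)$ is globally generated. Choose a reduced divisor $D\in|L(H)|$ avoiding $H$ and the zeros of $F_w$. We call such a $D$ *admissible*. Define:

* $\psi$, an $N$-th root of a meromorphic function with divisor $N(2D-R)$. Such a function exists for some $N$, since $2D-R$ is torsion.
* $\psi_2=\frac12\,d^2\psi/dz^2$ and $h=\frac14F_{ww}^2\,(F_{zw}^2-F_{zz}F_{ww})$.
* $V$, the determinant of the monomials $z^aw^b$ with $a+mb\le m(n-1)-1$, evaluated at the points of $D\cup\mathcal N$. There are $mn(n-1)/2$ monomials and equally many points.

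Counting the points of $R$ with multiplicity, put
$$\Phi(F,D)=\delta^{\,2mn-m-2}\;V^8\;\frac{\prod_{x\in R}(\psi F_wF_z)(x)}{\prod_{P\in D}F_w(P)^8\,\psi_2(P)^2\ \prod_{x\in\mathcal N}h(x)} .\tag{3}$$
The product $\psi F_w$ is finite and nonzero on $R$. The scale of $\psi$ cancels, because $\deg R=2\deg D$.

**Theorem 1.** *For every good model, every rational $L$ with $h^0(L)=0$ and every admissible $D$,*
$$\theta_L(0)^8\doteq(\det\Omega)^4\,\Phi(F,D).$$
*If $L$ is a theta characteristic and $\psi$ is taken single-valued, this is an exact equality.*

When $h^0(L)>0$, Proposition 7 gives the leading Taylor term of $\theta_L$ at $0$. Combined with Theorem 1, it extends Thomae's derivative formula to all curves.

### 1.3. Half-integer characteristics

Let $\mathcal W$ be the space of symmetric $n\times n$ matrices $W(z)$ whose entries are polynomials of degree $\le m$. Let $\Sigma\subset\mathcal W$ be the set where
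$$\{(z,v)\in\mathbb P^1\times\mathbb P^{n-1}:\ v\cdot v=0,\ \ v\cdot W(z)v=0\}$$
fails to be smooth of codimension two. We shall see that for $p\ge1$ it is a hypersurface, with a unique reduced equation $\mathfrak D$ satisfying
$$\mathfrak D(\operatorname{diag}(a_1,\dots,a_n))=\prod_{i<j}\operatorname{disc}(a_j-a_i)^2\prod_{i<j<k}\operatorname{Res}(a_k-a_i,\,a_k-a_j)^4.\tag{4}$$

Let $L$ be a theta characteristic with $h^0(L)=0$. Choose a basis $s_1,\dots,s_n$ of $H^0(L(H))$ with $\operatorname{Tr}(s_is_j)=\delta_{ij}\,dz$, where $\operatorname{Tr}$ is the trace to $\mathbb P^1$. Put
$$W_L=\big(\operatorname{Tr}(w\,s_is_j)/dz\big)_{i,j}\in\mathcal W .$$

**Theorem 2.** *For every nodal model and every such $L$,*
$$\theta_L(0)^8=(\det\Omega)^4\;\mathfrak D(W_L).$$

For $n=2$, write $W=\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$ and $f_\pm=a\pm ib$. Then $\mathfrak D=\operatorname{disc}(2f_+)\operatorname{disc}(2f_-)$ and $F_w=2w$, so Theorem 2 is exactly (1). For a trigonal curve, $\mathfrak D$ is the discriminant of a form of bidegree $(m,4)$ on $\mathbb P^1\times\mathbb P^1$.

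### 1.4. Abelian covers

Let $z:X\to\mathbb P^1$ be Galois with abelian group $G$ of order $n$. Let it be branched over $\lambda_1,\dots,\lambda_r\in\mathbb C$, with local monodromies $\sigma_i$ of order $e_i$. For a character $\chi$ write $\chi(\sigma_i)=e^{2\pi iu_i(\chi)}$ with $0\le u_i(\chi)<1$, and put
$$d_\chi=\sum_iu_i(\chi),\qquad y_\chi=\prod_i(z-\lambda_i)^{u_i(\chi)}.$$
The forms $z^adz/y_\chi$ with $0\le a\le d_\chi-2$ are a basis of $H^0(K)$. Let $\Omega_G$ be the matrix of their $A$-periods divided by $2\pi i$.

For integers $0\le\beta_i<e_i$ put
$$\Delta=\sum_i\beta_i\,z^{-1}(\lambda_i)_{\rm red}-H,\qquad q_i(\chi)=\Big\{u_i(\chi)+\frac{2\beta_i+1}{2e_i}\Big\}-\frac12,$$
where braces denote the fractional part. By [KZ, §1], the $G$-invariant divisors of degree $g-1$ with $h^0=0$ are, up to linear equivalence, those $\Delta$ for which
$$\sum_iq_i(\chi)=0\quad\text{for all }\chi.\tag{5}$$

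**Theorem 3.** *Assume (5), and let $E_{ij}=\sum_\chi\big(8q_i(\chi)q_j(\chi)+4u_i(\chi)u_j(\chi)\big)$. Then*
$$\theta_\Delta(0)^8\doteq\frac{\prod_ie_i^{\,n/e_i}}{n^{2g+2}}\;(\det\Omega_G)^4\prod_{i<j}(\lambda_i-\lambda_j)^{E_{ij}}.$$

This formula with an unspecified constant is the main theorem of [KZ], where the exponents are written as Dedekind sums. The value of the constant is new. It proves the conjecture of [KZ] that a suitable power of the constant is independent of $\Delta$.

**Methods.** Symmetric determinantal representations are classical (Hesse, Dixon; see [Be]). Identifying a modular form with a discriminant through its divisor is Klein's idea, and degenerations were used to find Thomae constants in [MT]. The main point here is that on $\mathcal W$ the quotient $\theta^8/(\det\Omega)^4$ stays regular and nonzero at nodes of corank two. One polynomial therefore governs smooth curves, nodal models of all curves, and unions of rational curves, where it can be evaluated.

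## 2. Characteristics in degenerating families

**Lemma 4.** *Let $L=\mathcal O(\Delta)$ be rational, and let $\Psi$ be a meromorphic $N$-differential with divisor $2N\Delta$. For a smooth simple closed curve $\gamma$ avoiding $\Delta$, put*
$$\iota(\gamma)=\tfrac12\big(1+\tfrac1N\operatorname{wind}\Psi(\dot\gamma)\big),$$
*where $\operatorname{wind}$ is the winding number about $0$. Then $\varepsilon_j\equiv-\iota(A_j)$ and $\varepsilon_j'\equiv\iota(B_j)$ modulo $1$.*

*Proof.* For a theta characteristic $\mathcal O(\Delta_0)$ and a $1$-form $\Psi_0$ with divisor $2\Delta_0$, the function $2\iota \bmod 2$ is the quadratic form of the spin structure. In that case the assertion is the standard dictionary [At, Jo].

In general, replacing $\Psi$ by a power does not change $\iota$. So we may assume $\Psi=\Psi_0^Nf^2$ with $\operatorname{div}f=N(\Delta-\Delta_0)$. The bilinear relations for $d\log f$ give
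$$u(\Delta-\Delta_0)\equiv\tfrac1N\big((\operatorname{wind}_{B_j}f)_j-\tau\,(\operatorname{wind}_{A_j}f)_j\big),$$
and the assertion follows. ∎

Consider a holomorphic family in which smooth curves $C_t$ tend to a connected nodal curve $C_0$ with normalization $\bigsqcup X_i$. An *adapted basis* of $H_1(C_t,\mathbb Z)$ is obtained as follows. Take symplectic bases of the $X_i$. Add, as further $A$-cycles, the vanishing cycles of the nodes outside a spanning tree of the dual graph. Then complete to a symplectic basis. On a rational component we set $\theta=1$.

**Lemma 5.** *Let $\Psi_t$ be $N$-differentials on $C_t$ with divisors $2N\Delta_t$. Suppose that on each $X_i$ suitable scalar multiples of $\Psi_t$ converge, locally uniformly off a finite set, to an $N$-differential with divisor $2N\Delta_i$. Then, in an adapted basis and with compatible representatives of the characteristics,*
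$$\theta_{\Delta_t}(0)\longrightarrow\prod_i\theta_{\Delta_i}(0).$$

*Proof.* By Lemma 4, the entries of the characteristic belonging to cycles on $X_i$ are eventually those of $\Delta_i$. A vanishing cycle is a small loop on some $X_i$ around a point where the limit differential has order $2Nk$ for some $k\in\mathbb Z$. Its winding number is $2Nk+N$, so its entry $\varepsilon_j$ may be taken to be $0$.

A section of the dualizing sheaf of $C_0$ with zero $A$-periods has no residues outside the tree. Hence it has no residues at all, and so it is zero. The normalized differentials therefore converge. Write
$$\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2^{T}&\tau_3\end{pmatrix},$$
with the second block belonging to the vanishing cycles. Then $\tau_1\to\bigoplus\tau(X_i)$, and $\tau_2$ is bounded.

The matrix $\operatorname{Im}\tau$ is the Gram matrix of the normalized differentials. A holomorphic form with period $c$ on an annulus of modulus $M$ has squared norm at least $M|c|^2$. The vanishing cycles lie in disjoint annuli whose moduli tend to infinity. Hence the least eigenvalue of $\operatorname{Im}\tau_3$ tends to infinity. By dominated convergence, only the terms of the theta series whose second index block is zero survive. ∎

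## 3. Proof of Theorem 2

For $W\in\mathcal W$, let $C_W\subset S_m$ be the curve $F=\det(wI-W(z))=0$. It is connected, of arithmetic genus $p\geq1$. The forms in (2) are a basis of the sections of its dualizing sheaf.

By the Jacobian criterion, $W\in\Sigma$ exactly when, in one of the two charts, there are $z,w$ and $v\ne0$ with
$$W(z)v=wv,\qquad v\cdot v=0,\qquad v\cdot W'(z)v=0.\tag{6}$$

**Lemma 6.**

*(a) $W\notin\Sigma$ if and only if every singular point of $C_W$ is a node at which $wI-W(z)$ has corank two.*

*(b) Let $W\notin\Sigma$. Let $X_W$ be the normalization of $C_W$, and $v:X_W\to\mathbb P^{n-1}$ the eigenvector map. Then $L_W=v^*\mathcal O(1)(-H)$ is a theta characteristic with $h^0=0$ on each component. For general $\ell\in\mathbb C^n$ and $D=\operatorname{div}(\ell\cdot v)$, the function*
$$\psi=\frac{(\ell\cdot v)^2}{v\cdot v}=\frac{\ell\cdot\operatorname{adj}(wI-W)\,\ell}{F_w}\tag{7}$$
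*has divisor $2D-R$.*

*(c) In the situation of Theorem 2, the matrix $W=W_L$ exists and lies outside $\Sigma$. Moreover $C_W=C$ and $L_W=L$.*

*Proof.* (a) At a point $(z_0,w_0)$ of $C_W$, let the kernel of $w_0I-W(z_0)$ have dimension $k$. Let $q_1,q_2$ be the restrictions to it of $v\cdot v$ and $v\cdot W'(z_0)v$. Taking a Schur complement shows that $F$ vanishes to order at least $k$. Its term of degree $k$ is a nonzero constant times
$$\det\big((w-w_0)q_1-(z-z_0)q_2\big).$$

Condition (6) says that $q_1$ and $q_2$ have a common nontrivial zero. For $k\ge3$ they always do. For $k=1$ they do exactly when the point is singular. For $k=2$ they do exactly when the displayed binary quadratic form has zero discriminant, that is, when the point is not a node.

(b) Differentiating $Wv=wv$ and pairing with $v$ gives
$$(v\cdot v)\,dw=(v\cdot W'v)\,dz.$$
The two coefficients have no common zero, and neither do $dz$ and $dw$. Hence $\operatorname{div}(v\cdot v)=R$. This gives $L_W^2\cong K$ and $\operatorname{div}\psi=2D-R$. The second equality in (7) is the usual formula for a spectral projector.

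The cokernel $\mathcal M$ of $wI-W:\mathcal O(-m)^n\to\mathcal O^n$ on $S_m$ satisfies $z_*\mathcal M=\mathcal O^n$. So it is torsion free on $C_W$, of rank one. It is not locally free at any node, and is therefore the direct image of a line bundle on $X_W$. By the symmetry of $W$, that bundle is $v^*\mathcal O(1)$. Thus $z_*L_W=\mathcal O(-1)^n$, and $h^0(L_W)=0$.

(c) The bundle $z_*L(H)$ is trivial. So $H^0(L(H))$ restricts isomorphically onto the sections over any fibre of $z$. The pairing $\operatorname{Tr}(st)$ takes values in $H^0(K_{\mathbb P^1}(2\infty))=\mathbb C\,dz$. On an unramified fibre it is a sum of squares, so it is nondegenerate, and the basis $s_i$ exists.

We have $ws_i=\sum_jW_{ij}(z)s_j$ with $\deg W_{ij}\le m$, and taking traces shows that $W=W_L$. Thus $C_W=C$, and the eigenvector map is $(s_1:\dots:s_n)$. It separates distinct points of a fibre, so the corank at each node is two. Now apply (a). ∎

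Let $U\subset\mathcal W$ be the Zariski open set where $C_W$ is smooth. It is nonempty, by (c) applied to a smooth curve $w^n=f(z)$. On $U$ put
$$T(W)=\theta_{L_W}(0)^8/(\det\Omega)^4 .$$

**Step 1: $T$ is a rational function on $\mathcal W$.** By the theta transformation formula, $T$ does not depend on the symplectic basis. The characteristic of $L_W$ is locally constant by Lemma 4.

The eighth power of a half-integer theta constant is a modular form of weight $4$. It is thus an algebraic section of the fourth power of the Hodge line bundle over a moduli space with level structure. On a finite étale cover of $U$, the function $T$ is the quotient of this section by the fourth power of the wedge product of the forms in (2). So $T$ is a regular function on $U$.

Under $W\mapsto tW$, the form $z^aw^bdz/F_w$ is multiplied by $t^{b+1-n}$. Hence $T$ is homogeneous of degree
$$d=4\sum_{k=1}^{n-1}k(mk-1)=\tfrac23\,mn(n-1)(2n-1)-2n(n-1)>0.$$

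**Step 2: $T$ is regular and nonzero off $\Sigma$.** Let $W\to W_0\notin\Sigma$ within $U$. Apply Lemma 5 to $\psi\,dz$, with $\psi$ as in (7). This form has divisor $2(D-H)$ and varies holomorphically with $W$. We obtain
$$T(W)\longrightarrow\theta_{L_{W_0}}(0)^8/(\det\Omega_0)^4\in\mathbb C^*.\tag{8}$$
Here the numerator is the product over the components of $X_{W_0}$, and $\Omega_0$ is formed on $C_{W_0}$ with the adapted $A$-cycles. By Riemann's extension theorem, $T$ is regular at $W_0$ with the value (8).

If $C_{W_0}$ is irreducible, then $\Omega_0$ is the matrix $\Omega$ of §1.1. By Lemma 6(c), it remains to prove that $T$ is a reduced equation of $\Sigma$ and satisfies (4).

**Step 3: $T$ is a reduced equation of $\Sigma$.** Let $n\ge3$, and let $Q$ be the irreducible quadric $v\cdot v=0$. The map $W\mapsto v\cdot Wv$ is a linear surjection onto $H^0(\mathbb P^1\times Q,\mathcal O(m,2))$. The set $\Sigma$ is the preimage of the cone over the dual variety, so it is irreducible.

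Let $J$ be the first jet bundle of $\mathcal O(m,2)$. If the number $c_{n-1}(J)$ is nonzero, the dual variety is a hypersurface of that degree [GKZ, Ch. 2, §3]. The Euler and conormal sequences give
$$[J]=n[\mathcal O(m,1)]+[\mathcal O(m-2,2)]-[\mathcal O(m,0)].$$
Let $x,y$ be the two hyperplane classes, so that $x^2=0$ and $xy^{n-2}=2$. Then
$$c(J)=(1+mx+y)^n\,(1+(m-2)x+2y)\,(1-mx).$$
Its coefficient of $xy^{n-2}$ is
$$mn(n-1)^2+(m-2)\binom n2-m\Big(\binom n2+2\binom n3\Big)=\frac d2 .$$
So $\Sigma$ is an irreducible hypersurface of degree $d$. By Steps 1 and 2, $T$ is a reduced equation of it.

For $n=2$, the set $\Sigma$ has two components, $\operatorname{disc}f_\pm=0$, each of degree $2m-2=d/2$. Conjugation by $\operatorname{diag}(1,-1)$ exchanges them and preserves $T$. The same conclusion follows.

**Step 4: the normalization.** Let $W=\operatorname{diag}(a_1,\dots,a_n)$ be general. By Lemma 6(a), $W\notin\Sigma$. All components of $C_W$ are rational, so $T=(\det\Omega_0)^{-4}$.

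Put $h_k=\prod_{i<k}(a_k-a_i)$. By a unitriangular change of basis, replace the numerators in (2) by
$$z^a\prod_{j>k}(w-a_j),\qquad 2\le k\le n,\quad 0\le a\le\deg h_k-2.\tag{9}$$
The corresponding form vanishes on the components $w=a_j$ with $j>k$. On $w=a_k$ it equals $z^adz/h_k$.

As $A$-cycles take loops on $w=a_k$ around all but one of the roots of $h_k$. Then $\Omega_0$ is block triangular. Its $k$-th diagonal block has entries $x^a/h_k'(x)$, where $x$ runs over those roots. By Vandermonde's formula, this block has determinant $\pm(\operatorname{disc}h_k)^{-1/2}$. Hence $T=\prod_k(\operatorname{disc}h_k)^2$, which is the right side of (4). This proves Theorem 2. ∎

## 4. Changing the characteristic

Fix a theta characteristic $L_0$ with $h^0(L_0)=0$, and a basis $s_i$ as in §1.3. Its Szegő kernel is algebraic:
$$S(x,y)=\frac{\sum_is_i(x)s_i(y)}{z(x)-z(y)} .$$
Indeed, on an unramified fibre $\{x_k\}$ the matrix $(s_i(x_k)/\sqrt{dz})$ is orthogonal. So $S$ is regular off the diagonal and has residue $1$ on it. These properties characterize the Szegő kernel.

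Let $L$ be rational. Write $L=L_0(\sum_{i=1}^kP_i-\sum_{i=1}^kQ_i)$ with $2k$ distinct points, which is possible for large $k$. Let $\varphi$ be an $N$-th root of a function with divisor $N\sum(P_i-Q_i)$. For $x\in X$ put $\partial_x=\sum_j\omega_j(x)\,\partial/\partial\zeta_j$.

**Proposition 7.** *Let $r=h^0(L)\ge0$. For general $x_1,\dots,x_r\in X$,*
$$\frac{\partial_{x_1}\cdots\partial_{x_r}\theta_L(0)}{\theta_{L_0}(0)}\doteq\det\begin{pmatrix}S(P_i,Q_j)&S(P_i,x_b)\\ S(x_a,Q_j)&0\end{pmatrix}\prod_{i=1}^k\Big(d\varphi(P_i)\;d(1/\varphi)(Q_i)\Big)^{-1/2}.$$

The vectors $(\omega_j(x))_j$ span $\mathbb C^g$, so this determines the leading Taylor term of $\theta_L$.

*Proof.* Work on the universal cover, and let $E$ be the prime form. Fay's identity [Fa, Cor. 2.19] states that
$$\det S(P_i,Q_j)=\pm\frac{\theta_{L_0}\big(\sum u(P_i)-\sum u(Q_i)\big)}{\theta_{L_0}(0)}\,\Pi(P,Q),\qquad \Pi(P,Q)=\frac{\prod_{i<j}E(P_i,P_j)E(Q_i,Q_j)}{\prod_{i,j}E(P_i,Q_j)} .$$

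Write $\sum u(P_i)-\sum u(Q_i)=\tau\alpha+\beta$ with $\alpha,\beta\in\mathbb Q^g$. Up to a constant factor, which cancels in the statement,
$$\varphi(x)=e^{-2\pi i\alpha\cdot u(x)}\prod_i\frac{E(x,P_i)}{E(x,Q_i)},$$
because both sides have the same divisor and multipliers of finite order. Hence
$$\prod_id\varphi(P_i)\,d(1/\varphi)(Q_i)\doteq e^{-2\pi i\alpha\cdot\tau\alpha}\,\Pi(P,Q)^2 .$$
Also,
$$\theta_L(\zeta)\doteq e^{\pi i\alpha\cdot\tau\alpha+2\pi i\alpha\cdot\zeta}\,\theta_{L_0}(\zeta+\tau\alpha+\beta).$$

Apply Fay's identity to the enlarged lists $(P_i,x_a)$ and $(Q_j,y_b)$, with $1\le a,b\le r$. The last three formulas turn it into
$$\det\begin{pmatrix}S(P_i,Q_j)&S(P_i,y_b)\\ S(x_a,Q_j)&S(x_a,y_b)\end{pmatrix}\prod_i\big(d\varphi(P_i)\,d(1/\varphi)(Q_i)\big)^{-1/2}\doteq\frac{\theta_L\big(\sum u(x_a)-\sum u(y_a)\big)}{\theta_{L_0}(0)}\,\Pi(x,y)\prod_a\frac{\varphi(x_a)}{\varphi(y_a)} .$$
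For $r=0$ this is the assertion.

In general, the $S(P_i,\cdot)$ form a basis of $H^0(L_0(\sum P_i))$. So the upper left block has corank $r$, and the determinant does not depend on the lower right block. Replace that block by zero.

By Riemann's theorem, the theta function on the right vanishes whenever some $x_a=y_a$. Its quotient by $\prod_aE(x_a,y_a)$ therefore tends to $\pm\partial_{x_1}\cdots\partial_{x_r}\theta_L(0)$ as $y\to x$. The remaining prime form factors and the factors $\varphi(x_a)/\varphi(y_a)$ have product tending to $\pm1$. ∎

## 5. Proof of Theorem 1

**Step 1: reduction to theta characteristics.** Let $D=\sum P_i$ and $D_0=\sum Q_j$ be disjoint admissible divisors for $L$ and $L_0$. We claim that
$$\frac{\theta_L(0)^8}{\theta_{L_0}(0)^8}\doteq\frac{\Phi(F,D)}{\Phi(F,D_0)}.\tag{10}$$

Let $s\in H^0(L_0(H))$ have divisor $D_0$, and put $\psi^0=s^2/dz$. Trivialize differentials by $dz$ at the points $P_i$ and $Q_j$.

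The forms $\xi_j(x)=s(x)S(x,Q_j)$ lie in $H^0(K(H))$. They satisfy $\xi_j(Q_i)=0$ for $i\ne j$, and $\xi_j(Q_j)^2=\psi^0_2(Q_j)$. So they are a basis.

By adjunction, $H^0(K(H))$ consists of the forms $f\,dz/F_w$, where $f$ is a combination of the monomials defining $V$ and vanishes on $\mathcal N$. Comparing dimensions shows that the nodes impose independent conditions. Therefore
$$Y(D):=V(D)\Big/\prod_iF_w(P_i)$$
equals $\det\xi_j(P_i)$ times a nonzero constant independent of $D$. It follows that
$$\frac{Y(D)^2}{Y(D_0)^2}=\det\big(S(P_i,Q_j)\big)^2\prod_i\frac{\psi^0(P_i)}{\psi^0_2(Q_i)} .$$

In Proposition 7 we may take $\varphi=(\psi/\psi^0)^{1/2}$. Then
$$d\varphi(P_i)^2\doteq\frac{\psi_2(P_i)}{\psi^0(P_i)},\qquad d(1/\varphi)(Q_i)^2\doteq\frac{\psi_2^0(Q_i)}{\psi(Q_i)}.$$
Hence
$$\frac{\theta_L(0)^8}{\theta_{L_0}(0)^8}\doteq\frac{Y(D)^8}{Y(D_0)^8}\prod_i\frac{\psi^0_2(Q_i)^2}{\psi_2(P_i)^2}\prod_i\frac{\psi(Q_i)^2}{\psi^0(P_i)^2}.$$
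Weil reciprocity for $\psi^N$ and $\psi^0$ shows that the last product is $\doteq\prod_{x\in R}(\psi/\psi^0)(x)$. This proves (10).

For $W\notin\Sigma$ such that $C_W$ is good (but possibly reducible), and for general $\ell$, let $\Phi(W,\ell)$ be the expression (3) formed with (7). By (10), Lemma 6(c) and Theorem 2, it suffices to prove
$$\Phi(W,\ell)=\mathfrak D(W).\tag{11}$$
Every admissible divisor for $L_W$ is of the form $\operatorname{div}(\ell\cdot v)$, so the case of general $\ell$ gives all of them by continuity.

On $U\times\mathbb C^n$, the expression $\Phi(W,\ell)$ is a rational function. By (10) with $L=L_0$, it changes only by roots of unity when $\ell$ varies. So it does not depend on $\ell$. Call this rational function $\Phi(W)$.

**Step 2: continuity at nodes.** Let $W_0\notin\Sigma$ with $C_{W_0}$ good, and fix a general $\ell$. The number $\Phi(W_0,\ell)$ is finite. It is nonzero, because $V=0$ would give a nonzero section of $K(H-D)\cong L_{W_0}$. We claim that
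$$\Phi(W)\to\Phi(W_0,\ell)\qquad\text{as }W\to W_0\text{ in }U.$$

Away from the nodes, the divisors $D$ and $R$ and their factors in (3) vary continuously. For $R$ this uses that $\psi F_w$ is a polynomial, by (7).

Consider a node $(z_0,w_0)$. Since $F_{ww}\neq0$ there, exactly two eigenvalues of $W(z)$ are close to $w_0$. Their spectral subspace is a nondegenerate plane depending holomorphically on $(z,W)$. The projection of $\ell$ to this plane has square length $\kappa\ne0$, since $\ell$ is general. Choose a holomorphic orthonormal frame whose first vector is proportional to this projection.

In that frame $W$ acts as $cI+\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$. With $y=w-c$ and $f_\pm=a\pm ib$ we have
$$F=\mu\,(y^2-f_+f_-),\qquad \psi=\kappa\,\frac{f_++f_-+2y}{4y}=\frac{\kappa\,(f_+-f_-)^2}{4y\,(f_++f_--2y)},$$
where $\mu$ is a unit.

At $W_0$, both $f_\pm$ have a simple zero at $z_0$, with slopes $c_\pm$. Moreover $c_+\ne c_-$, because $\psi$ is nonzero on both branches. For $W\in U$ near $W_0$, the zeros $z_\pm$ of $f_\pm$ are distinct. Put $t=z_+-z_-$.

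Near the node there are two ramification points, $(z,y)=(z_\pm,0)$. At these points
$$\psi F_w\sim\pm\tfrac12\kappa\mu c_\mp t,\qquad F_z\sim\mp\mu c_+c_-t.$$
Together they contribute $\frac14\kappa^2\mu^4(c_+c_-)^3t^4$ to the numerator of (3), asymptotically.

There is also one point $P$ of $D$, where $f_+=f_-=-y$. This common value is $\rho\sim c_+c_-t/(c_+-c_-)$. Thus
$$F_w(P)=-2\mu\rho,\qquad\psi_2(P)\sim-\frac{\kappa(c_+-c_-)^2}{16\rho^2},\qquad F_w(P)^8\psi_2(P)^2\sim\kappa^2\mu^8(c_+c_-t)^4 .$$

The quotient of the two contributions tends to $1/(4\mu^4c_+c_-)=1/h(z_0,w_0)$. The row of $V$ belonging to $P$ tends to the row belonging to the node. This proves the claim. In particular, $\Phi(W)$ is regular and nonzero at $W_0$, with value $\Phi(W_0,\ell)$.

**Step 3: invariance.** The function $\Phi(W)$ is clearly invariant under translations of $z$. It is also invariant under $W(z)\mapsto z^mW(1/z)$. It suffices to check this for general $W$, so there are no nodes.

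At $P\in D$, the row of $V$, the value $F_w$ and the value $\psi_2$ are multiplied by $z^{1-m(n-1)}$, $z^{-m(n-1)}$ and $z^4$ respectively. These factors cancel in (3).

At $x\in R$, the value $\psi F_wF_z$ is multiplied by $-z^{-(2mn-m-2)}$. The degree of $R$ is even, and $\delta$ is replaced by $(\operatorname{disc}_wF)(0)=\delta\prod_{x\in R}z(x)$. So these factors cancel too.

**Step 4: the divisor of $\Phi$.** Steps 2 and 3 show that $\Phi$ is regular and nonzero at every $W\notin\Sigma$, except perhaps where some node has $F_{ww}=0$.

This exceptional set has codimension at least two. To see it, let $Z$ be the set of $W$ having a point of corank at least two. The set $Z$ is irreducible, being the image of an affine bundle over $S_m\times\operatorname{Gr}(2,n)$, and it misses $U$. The exceptional set lies in the closed subset of $Z$ where some $W(z)$, $z\in\mathbb P^1$, has a triple eigenvalue. That subset is proper, because it misses a general diagonal matrix.

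So the divisor of $\Phi$ is supported on $\Sigma$. Hence $\Phi=c_0\mathfrak D^k$ for some $c_0\in\mathbb C^*$ and $k\in\mathbb Z$. For $n=2$ we use here the symmetry exchanging the two components of $\Sigma$.

**Step 5: evaluation.** Take $W=\operatorname{diag}(a_1,\dots,a_n)$ general, so that $D=R=0$. Let $c$ be the product of the leading coefficients of the $a_j-a_i$ for $i<j$. Put
$$\mathsf d=\prod_{i<j}\operatorname{disc}(a_j-a_i),\qquad\mathsf r=\prod_{i<j<k}\operatorname{Res}(a_k-a_i,\,a_k-a_j).$$
Then $\delta=c^2$.

Compute $V$ in the basis (9), now with $0\le a\le\deg h_k-1$, and group the nodes as the roots of $h_2,\dots,h_n$. The matrix is block triangular. The determinant of its $k$-th block is the Vandermonde determinant of the roots $x$ of $h_k$, multiplied by $\prod_x\prod_{j>k}(a_k-a_j)(x)$.

At a node where $a_i=a_k$ we have
$$h=(a_k'-a_i')^2\prod_{j\ne i,k}(a_k-a_j)^4.$$
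Expressing the products over roots by discriminants and resultants gives
$$V^8=\mathsf d^4\,\mathsf r^{16}\,c^{\,8-8m(n-1)},\qquad\prod_{\mathcal N}h=\mathsf d^2\,\mathsf r^{12}\,c^{\,4+6m-4mn}.$$
Hence $\Phi=\mathsf d^2\mathsf r^4=\mathfrak D$ on diagonal matrices. As $\mathfrak D$ is not constant there, $c_0=k=1$. Together with Step 2, this proves (11) and Theorem 1. ∎

## 6. Proof of Theorem 3

A *datum* $\mathbf d$ is a list of pairs $(\sigma_i,\beta_i)$ satisfying $\prod\sigma_i=1$ and (5). Its group is the group generated by the $\sigma_i$.

By the main theorem of [KZ],
$$T_{\mathbf d}(\lambda):=\frac{\theta_\Delta(0)^8}{(\det\Omega_G)^4}\doteq c(\mathbf d)\prod_{i<j}(\lambda_i-\lambda_j)^{E_{ij}}\tag{12}$$
for a nonzero constant $c(\mathbf d)$. In genus zero put $T_{\mathbf d}=c(\mathbf d)=1$. Define $\hat c(\mathbf d)=n^{2g+2}c(\mathbf d)$.

**Lemma 8.** *Let $\mathbf d$ be the concatenation of two data $\mathbf d'$ and $\mathbf d''$. Suppose their groups $G',G''$ have indices $k',k''$ in the group $G$ of $\mathbf d$. Then*
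$$\hat c(\mathbf d)\doteq\hat c(\mathbf d')^{k'}\,\hat c(\mathbf d'')^{k''}.$$

*Proof.* Put the branch points of $\mathbf d'$ at $\lambda_i'\ne0$ and those of $\mathbf d''$ at $t\lambda_j''$. Let $t\to0^+$.

The limit curve has $k'$ outer components $X'$ of genus $g'$, with coordinate $z$. It has $k''$ inner components $X''$ of genus $g''$, with coordinate $z/t$. Its dual graph $\Gamma$ has the cosets of $G'$ and of $G''$ as vertices, and the elements of $G$ as edges. With $b=b_1(\Gamma)=n-k'-k''+1$, we have
$$g=k'g'+k''g''+b.$$

*The theta constant.* The multivalued form $\prod(z-\lambda_i)^{2q_i(1)}dz$ has divisor $2\Delta$. By (5), it converges after rescaling to the corresponding forms on $X'$ and $X''$. Apply Lemma 5 to a single-valued power of it. In an adapted basis,
$$\theta_\Delta(0)\to\theta_{\Delta'}(0)^{k'}\theta_{\Delta''}(0)^{k''}.$$

*The differentials.* Write $d_\chi=d_\chi'+d_\chi''$ and $y_\chi=y'_\chi y''_\chi$. The forms $z^adz/y_\chi$ are of three kinds.

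1. If $a\ge d_\chi''$, the form tends to $z^{a-d''_\chi}dz/y'_\chi$ on the outer components and to $0$ on the inner ones.
2. If $a\le d''_\chi-2$, multiply the form by $t^{d''_\chi-1-a}$. It then tends to $0$ on the outer components. On the inner ones it tends to a basis form of $X''$ divided by $y'_\chi(0)$.
3. The case $a=d''_\chi-1$ occurs exactly for the $b$ characters that are nontrivial on both $G'$ and $G''$. The limit has residue $\chi(\gamma)^{-1}/y'_\chi(0)$ at the node $\gamma\in G$.

After these rescalings, $\Omega_G$ tends to a block triangular matrix with three diagonal blocks. We compute their determinants, omitting the factors $y'_\chi(0)$, which are monomials in the $\lambda'_i$.

*The first two blocks.* Each character of $G'$ has $k'$ extensions to $G$. For each of the $g'$ basis forms on $X'$, apply the inverse Fourier transform of $G/G'$ to the corresponding $k'$ columns. The first block becomes a direct sum of $k'$ copies of $\Omega_{G'}$, with columns multiplied by roots of unity.

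The character table of $G/G'$ has squared determinant $\pm k'^{\,k'}$. So the fourth power of the determinant of the first block is
$$\doteq k'^{\,2k'g'}(\det\Omega_{G'})^{4k'}.$$
The second block is treated in the same way.

*The third block.* Its entries are $\chi(\gamma)^{-1}$, with $\gamma$ outside a spanning tree. The $b$ characters involved form an orthogonal basis of $H_1(\Gamma,\mathbb C)\subset\mathbb C^G$, each of squared norm $n$.

Restriction to the edges outside the tree identifies $H_1(\Gamma,\mathbb Z)$ with $\mathbb Z^b$. By the matrix-tree theorem, the Gram determinant of $H_1(\Gamma,\mathbb Z)$ is the number $\nu$ of spanning trees. So the block has $|\det|^2=n^b/\nu$. Complex conjugation permutes its columns, and therefore $\det^4=n^{2b}/\nu^2$.

The graph $\Gamma$ is the complete bipartite graph $K_{k',k''}$ with each edge repeated $n/(k'k'')$ times. Hence
$$\nu=\Big(\frac n{k'k''}\Big)^{k'+k''-1}k'^{\,k''-1}\,k''^{\,k'-1}=n^{k'+k''-1}\,k'^{\,-k'}\,k''^{\,-k''}.$$

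*Conclusion.* After multiplication by a power of $t$ and a monomial in the $\lambda_i'$, the function $T_{\mathbf d}$ tends, up to a root of unity, to $T_{\mathbf d'}^{k'}T_{\mathbf d''}^{k''}/M$, where
$$M=k'^{\,2k'(g'+1)}\;k''^{\,2k''(g''+1)}\;n^{2(b-k'-k''+1)}.$$

Substitute (12). The constant $Mc(\mathbf d)/\big(c(\mathbf d')^{k'}c(\mathbf d'')^{k''}\big)$ is then, up to a root of unity, a product of rational powers of the independent linear forms $\lambda'_i$, $\lambda'_i-\lambda'_j$ and $\lambda''_i-\lambda''_j$, no two of which are proportional. All the exponents must vanish, so this constant is a root of unity. The lemma follows from
$$g+1=k'(g'+1)+k''(g''+1)+(b-k'-k''+1).\qquad∎$$

Now let $\bar{\mathbf d}$ consist of the pairs $(\sigma_i^{-1},e_i-1-\beta_i)$. This substitution changes the sign of each $q_i(\chi)$, so $\bar{\mathbf d}$ is a datum. It has the same curve and the same basis of differentials as $\mathbf d$. Its divisor is $\operatorname{div}(dz)-\Delta$, which has the opposite characteristic. Hence $\hat c(\bar{\mathbf d})\doteq\hat c(\mathbf d)$, and Lemma 8 gives
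$$\hat c(\mathbf d\sqcup\bar{\mathbf d})\doteq\hat c(\mathbf d)^2 .$$

On the other hand, $\mathbf d\sqcup\bar{\mathbf d}$ is the concatenation of the two-point data
$$\{(\sigma_i,\beta_i),\ (\sigma_i^{-1},e_i-1-\beta_i)\}.$$
Each has genus zero and a group of order $e_i$, so it has $\hat c=e_i^2$. Repeated use of Lemma 8 gives
$$\hat c(\mathbf d\sqcup\bar{\mathbf d})\doteq\prod_ie_i^{\,2n/e_i}.$$
Therefore $\hat c(\mathbf d)\doteq\prod_ie_i^{\,n/e_i}$, which is Theorem 3. ∎

**Example.** For $G=\mathbb Z/4$ and $(e_i)=(4,4,2)$, the constant is $\frac14$. Sending the branch points to $0,1,\infty$ gives $|\Omega_G|=\sqrt2\,B(\frac14,\frac14)/2\pi$, where $B$ is Euler's beta function. Theorem 3 then gives the classical value $\theta_3(i)^8=\Gamma(\frac14)^8/(16\pi^6)$.

## 7. Zemel's conditional theorem and his conjecture

Zemel [Ze] considers fully ramified curves $w^n=\prod(z-\lambda_i)^{\alpha_i}$ and divisors $\Xi=\Delta+H$ satisfying (5). He labels them by $l_i=n-1-\beta_i$. His Theorem 5.6 says that a quotient $\theta_\Delta(0)^{2en^2}/h_\Xi$, with $e\in\{1,2\}$, is independent of $\Xi$. It assumes his Conjecture 5.3, that certain operators act transitively on these divisors.

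**Corollary 9.** *The conclusion of that theorem holds unconditionally, up to roots of unity. The transitivity conjecture is false.*

*Proof.* Put $d\equiv\alpha_j/\alpha_i$ and $l\equiv l_j-dl_i \pmod n$. The exponent of $\lambda_i-\lambda_j$ in $h_\Xi$ is $-en\,f(l)$ plus a term independent of $\Xi$. Here $f$ is the function on $\mathbb Z/n$ determined by $f(0)=0$ and $f(l+d)-f(l)=n-1-2l$ for $0\le l<n$ [Ze, Theorem 4.1].

Let $\phi(x)=\big((x\bmod n)-\frac{n-1}2\big)/n$. Then
$$\sum_\chi q_i(\chi)q_j(\chi)=\sum_{x\bmod n}\phi(x)\,\phi(l+dx)=:s(l).$$
The difference $\phi(x-1)-\phi(x)$ equals $1-\frac1n$ at $x=0$ and $-\frac1n$ elsewhere. Since $\sum\phi=0$, we get $s(l+d)-s(l)=\phi(l)$. Thus $f(l)=2n\,(s(0)-s(l))$, and the first assertion follows from Theorem 3.

Zemel's operators are $M:l_i\mapsto l_i-\alpha_i$, the reflection $l_i\mapsto n-1-l_i$, and operators $\widehat T_{ij}$. The last are defined only when
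$$l_j\equiv(\alpha_j/\alpha_i)(l_i+1)\pmod n,$$
a condition invariant under $M$.

Take $n=7$ and $(\alpha_i)=(1,2,4,1,2,4)$. The choice $l_i=3$ for all $i$ satisfies (5) on each triple separately, because $1+2-3=0$. It is fixed by the reflection. No $\widehat T_{ij}$ applies to it, since that would require $\alpha_j/\alpha_i\equiv-1\pmod 7$. So its $M$-orbit is closed under all the operators, and $l_1=l_4$ throughout this orbit.

Applying $M$ to the second triple alone gives a solution of (5) with $l_1\ne l_4$. Hence the action is not transitive. ∎

## References

[At] M. Atiyah, *Riemann surfaces and spin structures*, Ann. Sci. ENS 4 (1971).

[Be] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000).

[BR] M. Bershadsky, A. Radul, *Fermionic fields on $Z_N$-curves*, Comm. Math. Phys. 116 (1988).

[Ce] T. Ö. Çelik, *A Thomae-like formula: algebraic computations of theta constants*, arXiv:1901.08459.

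[EG] V. Enolski, T. Grava, *Thomae type formulae for singular $Z_N$ curves*, Lett. Math. Phys. 76 (2006).

[Fa] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[FZ] H. Farkas, S. Zemel, *Generalizations of Thomae's Formula for $Z_n$ Curves*, Springer, 2011.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[Jo] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. 22 (1980).

[KK] A. Kokotov, D. Korotkin, *Isomonodromic tau-function of Hurwitz Frobenius manifolds and its applications*, Int. Math. Res. Not. (2006).

[Kl] F. Klein, *Zur Theorie der Abel'schen Functionen*, Math. Ann. 36 (1890).

[Ko] Y. Kopeliovich, *Thomae formula for general cyclic covers of $\mathbb{CP}^1$*, Lett. Math. Phys. 94 (2010).

[KZ] Y. Kopeliovich, S. Zemel, *Thomae formula for Abelian covers of $\mathbb{CP}^1$*, arXiv:1612.09104.

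[MT] K. Matsumoto, T. Terasoma, *Degenerations of triple coverings and Thomae's formula*, arXiv:1001.4950.

[Na] A. Nakayashiki, *On the Thomae formula for $Z_N$ curves*, Publ. RIMS 33 (1997).

[Nk] R. Nakano, *The constant in Thomae-type formulas for eight points on the complex projective line*, arXiv:2609.06439.

[SB] N. Shepherd-Barron, *Thomae's formulae for non-hyperelliptic curves and spinorial square roots of theta-constants on the moduli space of curves*, arXiv:0802.3014.

[Th] J. Thomae, *Beitrag zur Bestimmung von $\vartheta(0,\dots,0)$ durch die Klassenmoduln algebraischer Functionen*, J. Reine Angew. Math. 71 (1870).

[Ze] S. Zemel, *Thomae formulae for general fully ramified $Z_n$ curves*, arXiv:1311.4717.
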